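\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\dS}{d_{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\title{The shortcut Fr\'echet distance is strongly NP-hard,\\ even for simple $c$-packed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The shortcut Fr\'echet distance compares a target curve with a base curve on which arbitrary subcurves may be replaced by line segments. Buchin, Driemel and Speckmann proved that deciding it is weakly NP-hard. They asked whether it is strongly NP-hard, and whether it stays hard for $c$-packed, non-intersecting, or monotone curves. We show that the problem is strongly NP-hard in the plane, even if both curves are simple and $c$-packed for an absolute constant $c$ and the target curve is $x$-monotone. In contrast, if both curves are $x$-monotone, then the reachable free space has polynomial complexity, and the problem can be decided exactly in polynomial time on a real RAM.
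\end{abstract}

\section{Introduction}

The Fr\'echet distance of two curves is the length of the shortest leash that allows two walkers to traverse them without backing up. A single detour on one curve can therefore make two otherwise similar curves far apart. The \emph{shortcut Fr\'echet distance} of Driemel and Har-Peled~\cite{DH} addresses this by letting one walker skip parts of its curve along straight segments.

If these segments may start and end anywhere on the curve, then the distance is NP-hard to compute~\cite{BDS}. However, the known hard instances have exponentially large coordinates, and their base curves intersect themselves and are not $c$-packed for any constant $c$. This leaves room for efficient exact algorithms on well-behaved curves with coordinates of moderate size. We examine how much room there is.

\paragraph{Related work}
Alt and Godau~\cite{AG} compute the ordinary Fr\'echet distance in near-quadratic time. For shortcuts between input vertices, Driemel and Har-Peled~\cite{DH} give a near-linear time $(3+\eps)$-approximation on $c$-packed curves, a model of realistic input introduced in~\cite{DHW}. This vertex-restricted problem can be decided exactly in roughly cubic time on arbitrary curves~\cite{BDS,FNPR}.

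For unrestricted shortcuts, Buchin, Driemel and Speckmann~\cite{BDS} prove weak NP-hardness by a reduction from SUBSET-SUM and give a $3$-approximate decision algorithm. They leave open strong NP-hardness, as well as the complexity for $c$-packed, non-intersecting, and monotone curves. Conradi and Driemel~\cite{CD} study the version with at most $k$ shortcuts. They decide it exactly in $O(kn^{2k+2}\log n)$ time, exclude running time $n^{o(k)}$ under the Exponential Time Hypothesis, and give faster approximate decision algorithms. Their lower bound adapts the construction of~\cite{BDS} to a variant of $k$-SUM and again relies on large numbers. To our knowledge, the questions of~\cite{BDS} have remained open.

\paragraph{Results and Organization}
We prove that deciding the shortcut Fr\'echet distance is strongly NP-hard (Theorem~\ref{thm:hard}). Our instances have $n$ vertices with integer coordinates of magnitude $O(n^4)$. Both curves are simple and $O(1)$-packed, and the target curve is $x$-monotone. Hence, unless P${}={}$NP, these restrictions together do not even allow a pseudo-polynomial algorithm. Section~\ref{sec:red} gives the reduction and Section~\ref{sec:corr} proves it correct. We reuse the twists and mirrors of~\cite{BDS}. We also encode a combinatorial problem by fractions with distinct prime denominators, as Wojtczak~\cite{W} does for SUBSET-SUM over the rationals. The main new ingredient is a gadget that offers a choice between two mirrors without introducing any error.

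Section~\ref{sec:alg} treats the case that the base curve is $x$-monotone as well. We show that the reachable free space then has only polynomially many pieces. This gives an exact decision algorithm with polynomial running time on a real RAM (Theorem~\ref{thm:mono}). Section~\ref{sec:concl} lists what remains open.

\paragraph{Definitions}
All curves are polygonal curves in the plane. A \emph{matching} of two curves is a simultaneous traversal of both, given by continuous non-decreasing surjective reparameterizations. Its \emph{width} is the largest distance between simultaneously visited points. The Fr\'echet distance $\dF$ is the minimum width of a matching. Two segments have Fr\'echet distance equal to the larger of the distances between corresponding endpoints. Hence, to specify a matching it suffices to give ordered pairs of points that include all vertices of both curves.

We are given a \emph{target curve} $T$ and a \emph{base curve} $B$. A \emph{shortcut curve} of $B$ is a polygonal curve with vertices $B(s_0),\dots,B(s_r)$, where $0=s_0\le\dots\le s_r=1$. The \emph{shortcut Fr\'echet distance} $\dS(T,B)$ is the minimum of $\dF(T,Q)$ over all shortcut curves $Q$ of $B$. The minimum is attained, since two vertices per edge of $B$ suffice. The decision problem asks whether $\dS(T,B)\le\delta$ for a given $\delta>0$. Unless stated otherwise we scale to $\delta=1$, and we call $Q$ \emph{feasible} if $\dF(T,Q)\le1$.

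We write $x(q)$ and $y(q)$ for the coordinates of a point $q$, and $D(q)$ for the closed unit disk around it. A curve is \emph{simple} if it does not intersect itself. It is \emph{$x$-monotone} if $x$ strictly increases along it. It is \emph{$c$-packed} if its length inside any disk of radius $r$ is at most $cr$.

\section{Strong NP-hardness reduction}\label{sec:red}

We reduce from EXACT-COVER. We explain the mechanism first and then give the coordinates.

\subsection{General idea}

Two devices from~\cite{BDS} control a feasible shortcut curve. A \emph{twist} is a backward edge of $T$ of length $2$. A shortcut that is matched to it must pass through its midpoint. A \emph{mirror} is an edge of $B$ that runs in the direction opposite to an edge of $T$. If the two edges have distance exactly $1$, then a feasible curve can turn on the mirror but cannot move along it. Alternating twists and mirrors thus transport a real number, the position of the current shortcut, without loss.

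A choice requires two mirrors on the same ray. In~\cite{BDS}, one of them is closer than $1$ to the target curve. The shortcut curve can then slide along it by a constant amount, so different partial solutions must be a constant distance apart. This forces large coordinates.

Our \emph{fork} has two perpendicular mirrors at a sharp turn of $T$, and neither permits sliding. The first mirror on the ray is in fact closer than $1$ to a part of $T$. However, a curve that exploits this must afterwards visit two disks in an order that its outgoing shortcut cannot realize. Since no error arises, partial solutions may be exponentially close to each other. We then displace mirrors slightly to add fractions with small prime denominators, one prime per element of the EXACT-COVER instance. All gadgets have constant size and sit at the corners of a regular zigzag, which makes the curves $O(1)$-packed.

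\subsection{Reduction}

\paragraph{Input}
We are given a nonempty finite set $U$ and nonempty subsets $S_1,\dots,S_\ell$ of $U$. The question is whether some subfamily contains each element of $U$ exactly once. This problem is NP-complete~\cite{K}. Let $N=|U|+\sum_j|S_j|$.

\paragraph{Global variables}
Let $L=10^4$ and $G=L/5$. We use an integer $M>N$ and distinct primes $\pi_u$, for $u\in U$, such that
\begin{equation}\label{eq:xi}
\xi_u:=\frac{\pi_u}{M}-L\in\Bigl(0,\frac{10^{-4}}{N}\Bigr].
\end{equation}
Lemma~\ref{lem:size} shows how to find them.

\paragraph{Global layout}
Define the \emph{level} of a point as $h(x,y)=y+3x/10$. For an integer $k$, let $\eps_k=(-1)^{k+1}$ and $h_k=(k-\frac12)G$. The \emph{corner} $o_k$ is the point with abscissa $\eps_kL$ and level $h_k$. The \emph{projection center} $p_k=(0,kG)$ is the midpoint of $o_ko_{k+1}$. We use the corners $o_0,\dots,o_K$, where $K$ is even. At corner $k$ we place a gadget, which consists of two curves $T_k$ and $B_k$.

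The \emph{local coordinates} of a point $q$ at corner $k$ are $\eps_k(q-o_k)$. Let
\[
P^-=(-L,L/5),\qquad P^+=(-L,2L/5).
\]
In local coordinates, $(p_{k-1},p_k)$ equals $(P^-,P^+)$ for odd $k$ and $(P^+,P^-)$ for even $k$. We give all gadgets in local coordinates. For the first two types, both vertex lists are traversed as written at odd corners and in reverse at even corners.

\paragraph{Shift gadgets}
A shift gadget has a parameter $\xi\in[0,10^{-4}]$ and the vertices
\begin{align*}
T_k:\quad&(-1,-0.01),\ (-1,0.05),\ (\xi-1,0.09),\ (\xi-1,0.11);\\
B_k:\quad&(2,1.4),\ (\xi,0.101),\ (\xi,0.099),\ (1,0.05),\ (0,0.001),\ (0,-0.001),\ (2,-2.6).
\end{align*}
Its \emph{$1$-mirror} is the edge from $(\xi,0.101)$ to $(\xi,0.099)$. Its \emph{$0$-mirror} is the edge from $(0,0.001)$ to $(0,-0.001)$.

\paragraph{Fork gadgets}
A fork (Figure~\ref{fig:fork}) has the vertices
\begin{align*}
T_k:\quad&(-0.5,-0.11),\ (-0.5,-0.09),\ z=(-1.6,1),\ z'=(0.01,1);\\
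B_k:\quad&(2,1.4),\ (2,-0.09),\ (0.5,-0.09),\ (0.5,-0.11),\ (0.01,0),\ (-0.01,0),\ (2,-2.6).
\end{align*}
Its \emph{$1$-mirror} is the edge on $x=0.5$, and its \emph{$0$-mirror} is the edge on $y=0$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2.7]
\clip (-2.7,-0.55) rectangle (2.3,1.35);
\draw[dotted] (-1.6,1) circle (1);
\draw[dotted] (0.01,1) circle (1);
\draw[thick,green!50!black,->] (-2.6,0.31)--(-0.5,-0.11)--(-0.5,-0.09)--(-1.6,1)--(0.01,1)--(-0.74,1.3);
\draw[thick,blue,->] (2,1.25)--(2,-0.09)--(0.5,-0.09)--(0.5,-0.11)--(0.01,0)--(-0.01,0)--(0.37,-0.49);
\draw[red,->] (-2.6,0.52)--(0.5,-0.1)--(-2.6,1.14);
\draw[red,dashed,->] (0,0)--(-2.6,1.04);
\node[above] at (-1.6,1) {$z$};
\node[right] at (0.01,1) {$z'$};
\node[below] at (-1.6,0.1) {$T$};
\node[right] at (2,0.5) {$B$};
\node at (-0.14,-0.27) {\small $0$-mirror};
\node at (0.68,-0.22) {\small $1$-mirror};
\end{tikzpicture}
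\caption{A fork and the two ways through it. The shortcut leaving the $1$-mirror meets $D(z)\cap D(z')$. The one leaving the $0$-mirror (dashed) does not.}
\label{fig:fork}
\end{figure}

\paragraph{Initial and terminal gadgets}
At corner $0$, the curve $T_0$ is the single point $(-1,0)$, and $B_0$ is the segment from $(0,0)$ to $(2,1.4)$. At corner $K$, the curve $T_K$ is the single point $(-0.5,-0.1)$, and $B_K$ is the segment from $(2,-2.6)$ to $(0.5,-0.1)$.

\paragraph{Connecting the gadgets}
Let $d_k=((-1)^k\frac45,-\frac35)$, a unit vector. In global coordinates, the target curve is
\[
T=T_0,\ p_0+d_0,\ p_0-d_0,\ T_1,\ p_1+d_1,\ p_1-d_1,\ \dots,\ T_K.
\]
The edge from $p_k+d_k$ to $p_k-d_k$ is \emph{twist} $k$. To form the base curve, we join the end of $B_k$ to the start of $B_{k+1}$ by \emph{connector} $k$. Written as (abscissa, level), its vertices are
\begin{gather*}
(\eps_k(L+2),\,h_k-2),\quad(\eps_k(L+2),\,h_k-100),\quad(-\eps_k(L+100),\,h_k-100),\\
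(-\eps_k(L+100),\,h_{k+1}+2),\quad(-\eps_k(L+2),\,h_{k+1}+2).
\end{gather*}
We call its second edge its \emph{long edge}.

\paragraph{Encoding of the sets}
We divide the corners $1,\dots,K$ into $\ell+1$ consecutive \emph{blocks} of even length. For $j\le\ell$, block $j$ consists of a fork, a pair of shift gadgets for each $u\in S_j$, and a second fork. In the pair for $u$, the gadget at the odd corner has parameter $\xi_u$ and the other has parameter $0$. The last block consists of a fork, a pair of shift gadgets for each $u\in U$, and the terminal gadget. Here the gadget at the \emph{even} corner of the pair has parameter $\xi_u$ and the other has parameter $0$.

\section{Correctness of the reduction}\label{sec:corr}

We first check the shape of the curves. We then show that a feasible curve splits into passages through the individual gadgets (Lemma~\ref{lem:global}), determine these passages (Lemmas~\ref{lem:shift} and~\ref{lem:fork}), and add up their effects (Lemma~\ref{lem:equiv}).

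\subsection{Global structure}

\begin{lemma}\label{lem:shape}
The level strictly increases along $T$. Both curves are simple and $c$-packed for an absolute constant $c$.
\end{lemma}
\begin{proof}
The level increases along each listed edge of $T_k$. At an even corner, the point reflection and the reversal together preserve edge vectors. The level also increases along each twist, and it increases by $G/2\pm3$ along each remaining edge. In particular, $T$ is simple.

Each $B_k$ is simple: in local coordinates, $y$ is strictly monotone along it in a shift gadget, and $y+2x/5$ is strictly monotone along it in a fork. It lies in the region $|x|\le L+2$, $|h-h_k|\le2$. The connectors meet this region only in endpoints of $B_k$. Connectors whose indices differ by at least two have disjoint ranges of levels. Connector $k+1$ lies in the region $-\eps_kx\le L+2$, $h\ge h_{k+1}-100$. Connector $k$ meets this region only in its last vertex, which is not on connector $k+1$. Hence $B$ is simple.

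Each curve is a concatenation of pieces with $O(1)$ edges, the $k$th of which lies within distance $O(1)$ of $(0,kG)$. A disk of radius $r\le1$ thus meets $O(1)$ edges, each in length at most $2r$. A disk of radius $r>1$ meets $O(r)$ edges, each of length $O(1)$.
\end{proof}

For $0<k<K$, let $\widehat T_k$ be $T_k$ together with its two incident edges of $T$. We view $\widehat T_k$ and $B_k$ in local coordinates and orient them as in the vertex lists. Thus $\widehat T_k$ starts at distance $1$ from $P^-$ and ends at distance $1$ from $P^+$. A \emph{passage} through gadget $k$ is a curve $P^-,w_1,\dots,w_r,P^+$ with $r\ge1$ that has Fr\'echet distance at most $1$ from $\widehat T_k$, where $w_1,\dots,w_r$ lie on $B_k$ in this order. We ignore repeated vertices.

\begin{lemma}\label{lem:global}
A feasible shortcut curve consists of the segment $B(0)p_0$, a passage through each gadget $1,\dots,K-1$ (reversed at even corners), and the segment $p_{K-1}B(1)$, and it is straight at every $p_k$. Conversely, every curve of this form is a feasible shortcut curve.
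\end{lemma}
\begin{proof}
For the converse, match twist $k$ to the point $p_k$ and concatenate the matchings. The points $p_k$ need not be vertices, since the curve is straight there.

Now let $Q$ be feasible, and let $Z$ be the curve $o_0,\dots,o_K$. Map $T_k$ to $o_k$ and twist $k$ to $p_k$, and interpolate linearly. This maps $T$ monotonically onto $Z$ and moves each point by at most $2$. We can therefore traverse $Q$, $T$ and $Z$ simultaneously, with $Q$ within distance $1$ of $T$ and within distance $3$ of $Z$.

Let $0<k<K$. Consider the period in which $Z$ moves from local abscissa $-7$ to $o_k$ and back to local abscissa $-7$. The local abscissa of $Q$ is first at most $-4$, then at least $-3$, and then at most $-4$. So $Q$ visits a vertex $v_k$ during this period, and $\|v_k-o_k\|<11$. Put $v_0=B(0)$ and $v_K=B(1)$.

Since $T$ lies in the strip $|x|\le L+0.01$, every vertex of $Q$ lies on some $B_j$ or on a long edge. The curve $B_j$ is within distance $4$ of $o_j$. Comparing levels shows that the long edge of connector $j$ has distance more than $90$ from all corners and from the segment $o_jo_{j+1}$. Hence $v_k\in B_k$. A vertex of $Q$ between $v_k$ and $v_{k+1}$ lies between them on $B$, and it is within distance $11$ of $o_ko_{k+1}$. It therefore lies on $B_k$ or $B_{k+1}$. So all vertices of $Q$ lie on gadgets, and a single edge $\sigma_k$ of $Q$ leads from $B_k$ to $B_{k+1}$.

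Twist $k$ is traversed between the visits to $v_k$ and $v_{k+1}$, and it is far from both gadgets. Its endpoints are thus matched to points $a\in D(p_k+d_k)$ and $b\in D(p_k-d_k)$ that lie on $\sigma_k$ in this order. The vector of $\sigma_k$ is within distance $8$ of $o_{k+1}-o_k$, which is $2L(1,-\frac15)$ for even $k$ and $2L(-1,\frac25)$ for odd $k$. So it has positive inner product with $d_k$, and
\[
0\le\langle a-p_k,d_k\rangle\le\langle b-p_k,d_k\rangle\le0.
\]
This forces $a=b=p_k$. Cutting $Q$ at the points $p_k$ now yields the passages. Finally, $B(0)$ is the only point of $B_0$ within distance $1$ of the first edge of $T$, and $B(1)$ is the only point of $B_K$ within distance $1$ of the last edge.
\end{proof}

\paragraph{Signals}
The local coordinate systems at corners $k$ and $k+1$ differ by the reflection in the point $p_k$. A line through $p_k$ therefore has the same equation in both. Its \emph{signal} is its ordinate at local abscissa $0$. For a point $w=(x,y)$ of a gadget, the lines $P^-w$ and $wP^+$ have the signals
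\[
s^-(w)=\frac{L\,(y+x/5)}{L+x},\qquad s^+(w)=\frac{L\,(y+2x/5)}{L+x}.
\]

\begin{observation}\label{obs:signal}
Let $\rho(x)=\frac{Lx}{5(L+x)}$. Then $s^+(w)=s^-(w)+\rho(x(w))$. If $y(w)=0$, then $s^+(w)=2s^-(w)$.
\end{observation}

For $\lambda\in\{0,1\}$, a signal $s$ is in \emph{lane} $\lambda$ if $|s-\lambda/10|\le0.002$. Note that $|\rho(\frac12)-0.1|<10^{-5}$.

\subsection{Correctness of the gadgets}

\begin{lemma}\label{lem:shift}
The passages through a shift gadget are exactly the curves $P^-,w,P^+$ with $w$ on a mirror. On the $\lambda$-mirror, each of $s^-$ and $s^+$ takes only values in lane $\lambda$, and it takes every value within $5\cdot10^{-4}$ of $\lambda/10$.
\end{lemma}
\begin{proof}
All of $\widehat T_k$ satisfies $x\le\xi-1$, so each vertex $w_j$ of a passage satisfies $x\le\xi$. If $w_j$ is not on the $1$-mirror, then $x(w_j)\ge0$ and $|y(w_j)|\le0.002$. The points of $\widehat T_k$ with $x>-1$ have $y\ge0.05$, so their squared distance from such a $w_j$ is at least $(1-\xi)^2+0.048^2>1$. It follows that every $w_j$ lies on a mirror and is matched to the point $w_j-(1,0)$ of $T_k$. The ordinate strictly increases along $T_k$ and strictly decreases along $B_k$. Hence all $w_j$ coincide.

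Conversely, let $w$ lie on a mirror. The points with $x=-1$ on $P^-w$ and on $wP^+$ have ordinates in $[0.19,0.51]$, so they are within distance $1$ of all of $T_k$. Match $w$ to $w-(1,0)$. Match the earlier vertices of $T_k$ to the first of these two points, and the later vertices to the second. The last claim follows from the formulas for $s^\pm$.
\end{proof}

\begin{lemma}\label{lem:fork}
Consider a fork and let $\lambda\in\{0,1\}$.
\begin{enumerate}
\item[(i)] A passage whose last edge has its signal in lane $\lambda$ has the form $P^-,w,P^+$ with $w$ on the $\lambda$-mirror.
\item[(ii)] For every $s\in[0,10^{-4}]$ there is a point $w$ on the $\lambda$-mirror such that $s^-(w)=s$ and $P^-,w,P^+$ is a passage.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The values of $y+2x/5$ at the vertices of $B_k$ are
\[
2.2,\quad0.71,\quad0.11,\quad0.09,\quad0.004,\quad-0.004,\quad-1.8.
\]
Its value at $w_r$ is within $0.003$ of $\lambda/10$, so $w_r$ lies on the $\lambda$-mirror.

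Up to $z$, the curve $\widehat T_k$ satisfies $x\le-0.5$. From $z$ on, it satisfies $y\ge1$ and $x\le0.01$. Hence the points of $B_k$ before the $1$-mirror have distance more than $1$ from $\widehat T_k$, and no $w_j$ is among them.

If $\lambda=1$, then all $w_j$ lie on the $1$-mirror. Each is matched to $w_j-(1,0)$, which lies on the first edge of $T_k$. This edge and the mirror have opposite directions, so all $w_j$ coincide.

Let $\lambda=0$. The last edge runs leftwards with slope $-0.4\pm10^{-6}$. It contains a point $g=(-0.8,y_g)$ with $|y_g-0.32|\le0.002$. The squared distance of $g$ from each of $z$ and $z'$ is at least $0.8^2+0.678^2>1$. Moving from $g$ to the right along the edge increases the distance from $z$. Moving to the left increases the distance from $z'$, because $0.81-0.41\cdot0.682>0$. So the last edge can meet $D(z')$ only before $g$, and $D(z)$ only after $g$. Consequently $z$, which precedes $z'$, is not matched to the last edge.

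Since $D(z)$ lies in $x\le-0.6$ and $B_k$ lies in $x\ge-0.01$, the vertex $z$ must be matched to a point before $w_1$. Every $w_j$ is then matched to a point with $y\ge1$, so $y(w_j)\ge0$. This leaves only the $0$-mirror, and $w_j$ is matched to the point $w_j+(0,1)$ of $zz'$. Again the two edges have opposite directions, so all $w_j$ coincide.

(ii) For $\lambda=0$, take $w=(x,0)$ with $\rho(x)=s$; then $0\le x<0.001$. For $\lambda=1$, take $w=(0.5,\,s(1+0.5/L)-0.1)$. In both cases, $P^-w$ passes within $0.001$ of $(-1.2,0.24)$. The edge $wP^+$ passes within $0.001$ of $(-0.3,0.12)$ if $\lambda=0$, and of $(-0.8,0.42)$ if $\lambda=1$. We need the following squared distances, all of which are less than $0.999^2$.
\[
\begin{array}{c|cccc}
&(-0.5,-0.11)&(-0.5,-0.09)&z&z'\\\hline
(-1.2,0.24)&0.6125&0.5989&0.7376&\\
(-0.3,0.12)&&&&0.8705\\
(-0.8,0.42)&&0.3501&0.9764&0.9925
\end{array}
\]
If $\lambda=0$, match the first three vertices of $T_k$ to the point found on $P^-w$, then $w+(0,1)$ to $w$, and then $z'$ to the point found on $wP^+$. If $\lambda=1$, match the first vertex to the point on $P^-w$, then $w-(1,0)$ to $w$, and then the last three vertices to the point on $wP^+$.
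\end{proof}

\begin{lemma}\label{lem:equiv}
We have $\dS(T,B)\le1$ if and only if an exact cover exists.
\end{lemma}
\begin{proof}
Let $Q$ be feasible, and let $s_k$ be the signal of its edge through $p_k$. Lemma~\ref{lem:global} and the positions of $B(0)$ and $B(1)$ give $s_0=0$ and $s_{K-1}=\rho(\frac12)$. By Lemma~\ref{lem:shift}, all edges joining gadgets of the same block have their signals in one lane. At every fork, $P^+$ is the projection center inside the block. So Lemma~\ref{lem:fork}(i) applies, and in a block with lane $\lambda$ the curve turns exactly once in each fork and shift gadget, on the $\lambda$-mirror.

If $w$ is the turning point at corner $k$, then $(s_{k-1},s_k)$ equals $(s^-(w),s^+(w))$ for odd $k$ and $(s^+(w),s^-(w))$ for even $k$. Apply Observation~\ref{obs:signal} to a block $j\le\ell$. In lane $0$, the first fork doubles the signal, the shift gadgets preserve it, and the second fork halves it. In lane $1$, the first fork adds $\rho(\frac12)$, the pair for $u$ adds $\rho(\xi_u)$, and the second fork subtracts $\rho(\frac12)$.

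The last block uses lane $1$, since $s_{K-1}$ is in that lane. It adds $\rho(\frac12)-\sum_{u\in U}\rho(\xi_u)$. Let $c_u$ be the number of sets $S_j\ni u$ whose block uses lane $1$. We obtain
\begin{equation}\label{eq:sum}
\sum_{u\in U}(c_u-1)\,\rho(\xi_u)=0,\qquad\text{where }\rho(\xi_u)=\frac L5\Bigl(1-\frac{LM}{\pi_u}\Bigr).
\end{equation}
Thus $\sum_u(c_u-1)LM/\pi_u$ is an integer. As the primes are distinct, $\pi_u$ divides $(c_u-1)LM$ for each $u$. Since $\pi_u>LM>N\ge|c_u-1|$, we have $c_u=1$. The selected sets form an exact cover.

Conversely, take an exact cover. Use lane $1$ in the blocks of its sets and in the last block, and lane $0$ elsewhere. Starting from $s_0=0$, define the signals by the rules above. Then \eqref{eq:sum} holds, so $s_{K-1}=\rho(\frac12)$. By \eqref{eq:xi}, the signals between blocks lie in $[0,10^{-4}]$, and those inside a block of lane $\lambda$ are within $2\cdot10^{-4}$ of $\lambda/10$. Lemmas~\ref{lem:shift} and~\ref{lem:fork}(ii) provide passages with these signals. By Lemma~\ref{lem:global}, they combine into a feasible shortcut curve.
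\end{proof}

\subsection{Size of the construction}

\begin{lemma}\label{lem:size}
In time polynomial in $N$, one can find an integer $M=O(N^3)$ with $M>N$ and $1000\mid M$, and distinct primes $\pi_u$ satisfying \eqref{eq:xi}. The curves have $\Theta(N)$ vertices. After scaling by $M$, their coordinates are integers of magnitude $O(N^4)$.
\end{lemma}
\begin{proof}
Let $H=10^8N$ and $M_j=H^3+jH^2$ for $0\le j\le H$. We use the classical estimate that, for an integer $X>1$, the interval $(X,2X]$ contains more than $X/(3\ln 2X)$ primes (see~\cite[Chapter~III]{S}). For $X=LH^3$ this exceeds $HN$. So one of the $H$ intervals $(LM_j,LM_{j+1}]$ contains $N$ primes, and a sieve finds it. Set $M=M_j$ and choose the $\pi_u$ in this interval. Then $0<\xi_u\le LH^2/M\le10^{-4}/N$.

There are $\Theta(N)$ corners, each contributing $O(1)$ vertices. Every coordinate has magnitude $O(N)$ and is a multiple of $10^{-3}$, possibly plus or minus some $\xi_u$.
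\end{proof}

\subsection{Main result}

It remains to make $T$ monotone in the $x$-direction without losing integrality. The check in Lemma~\ref{lem:shape} applies equally to the function $7x+24y$. It increases along the edges of each $T_k$ and along the twists. Every other edge vector is within distance $3$ of $L(1,-\frac15)$ or $L(-1,\frac25)$, where the function has the values $2.2L$ and $2.6L$. We therefore scale by $M$, apply the similarity $(x,y)\mapsto(7x+24y,\,-24x+7y)$, and set $\delta=25M$. Lemmas~\ref{lem:shape}, \ref{lem:equiv} and~\ref{lem:size} now give the following.

\begin{theorem}\label{thm:hard}
Deciding whether $\dS(T,B)\le\delta$ for two polygonal curves in the plane is strongly NP-hard. There is a constant $c$ such that it is NP-hard even on instances with $n$ vertices in which $\delta$ and all coordinates are integers of magnitude $O(n^4)$, both curves are simple and $c$-packed, and $T$ is $x$-monotone.
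\end{theorem}

\section{An algorithm for monotone curves}\label{sec:alg}

Now let $T$ and $B$ both be $x$-monotone, with $n$ vertices in total. We work on a real RAM that finds the roots of a constant-degree polynomial in constant time. Like the exact algorithm of Conradi and Driemel~\cite{CD}, ours propagates all reachable intervals. What is new is the proof that their number stays polynomial.

\subsection{Preliminaries}

\paragraph{Subdivision}
Subdivide both curves at the abscissae of all vertices, and then at the crossings of $T$ and $B$. This leaves $O(n)$ vertices. Afterwards, an edge of $T$ and an edge of $B$ either have $x$-ranges with disjoint interiors, or they have the same $x$-range and one lies weakly above the other.

Let $t_0,\dots,t_m$ be the vertices of $T$, and put $f_i=t_{i-1}t_i$ and $D_i=D(t_i)$. As in the free space diagram, we call the index $i$ of $f_i$ a \emph{column}. Points on the same curve are compared by their order along it. Let $F_i$ be the set of points of $B$ within distance $1$ of $f_i$. It meets each edge of $B$ in an interval. For $q\in F_i$, let $l_i(q)$ and $r_i(q)$ be the first and last points of $f_i\cap D(q)$. We assume $\|T(0)-B(0)\|\le1$ and $\|T(1)-B(1)\|\le1$, since otherwise the answer is negative.

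\paragraph{Wedges and tunnels}
For $i<i'$, let $W_{i,i'}(q)$ be the set of points $z$ such that the segment $qz$ visits $D_i,\dots,D_{i'-1}$ in this order. The visiting points may coincide. This is the line-stabbing wedge of Guibas et al.~\cite{GHMS} with a fixed starting point. It can only grow when disks are omitted. With a point $z\ne q$, it contains the rest of the ray from $q$ through $z$. If it contains $q$, it is the whole plane.

The wedge is also convex. To see this, take $q$ as the origin, let $0<\mu<1$, and suppose that a disk contains $\alpha z_1$ and $\beta z_2$, where $\alpha,\beta\in[0,1]$. Then it contains $\gamma((1-\mu)z_1+\mu z_2)$ for $\gamma=((1-\mu)/\alpha+\mu/\beta)^{-1}$, which we read as $0$ if $\alpha\beta=0$. The value $\gamma$ lies in $[0,1]$ and is non-decreasing in $\alpha$ and $\beta$, so the order of the visits is preserved.

We call $(i,q)\to(i',q')$ a \emph{tunnel} if
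\[
i<i',\qquad q\in F_i,\qquad q'\in F_{i'},\qquad q\le q',\qquad q'\in W_{i,i'}(q).
\]
In this case $qq'$ has Fr\'echet distance at most $1$ from the subcurve of $T$ between any point of $f_i\cap D(q)$ and any point of $f_{i'}\cap D(q')$. The tunnel is \emph{clean} if $q\ne q'$ and the open segment $qq'$ is disjoint from $B$.

For edges $e,e'$ of $B$, let $R(i,e,i',e')$ be the set of pairs $(q,q')\in e\times e'$ that form a tunnel from column $i$ to column $i'$. This set is compact, and its fiber over any $q$ is an interval. A segment visits a sequence of disks in order if and only if it does so for every one and every two of them: visit each disk at the latest of the entry points so far. Hence $R(i,e,i',e')$ is described by $O(n^2)$ polynomial conditions of constant degree in two variables. A cylindrical decomposition of the plane (see~\cite{BPR}) gives the following.

\begin{observation}\label{obs:alg}
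The projection of $R(i,e,i',e')$ to $e$ is a union of $n^{O(1)}$ intervals. So is the image in $e'$ of any interval of $e$ under this relation. These sets can be computed in $n^{O(1)}$ time.
\end{observation}

\subsection{The decision algorithm}

A pair $(t,q)\in T\times B$ is \emph{reachable} if the prefixes ending at $t$ and $q$ have shortcut Fr\'echet distance at most $1$. Let $Y_i$ be the set of all $q$ such that $(t,q)$ is reachable for some $t\in f_i$. Put $A_1=\{B(0)\}$. For $i>1$, let $A_i$ be the set of all $q$ for which there is a tunnel $(i_0,q_0)\to(i,q)$ with $q_0\in Y_{i_0}$. Then
\begin{equation}\label{eq:rec}
Y_i=\{q'\in F_i:\text{ some }q\in A_i\text{ satisfies }q\le q'\text{ and }l_i(q)\le r_i(q')\}.
\end{equation}
Indeed, for $q\in A_i$ the pair $(l_i(q),q)$ is reachable, and $qq'$ can be matched to the segment $l_i(q)r_i(q')$. For the other inclusion, take a shortcut curve and a matching that witness $q'\in Y_i$. Assign to each vertex a column containing its matched point, in non-decreasing order from $1$ to $i$. The first vertex with column $i$ serves as $q$.

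Since $B$ is $x$-monotone, a shortcut meets $B$ in the order of $B$. By subdividing, we may thus assume that each edge of a witness either lies in an edge of $B$ or has its relative interior disjoint from $B$.

The algorithm computes $A_i$ and $Y_i$ for $i=1,\dots,m$, as unions of closed intervals on the edges of $B$. It uses Observation~\ref{obs:alg} for $A_i$ and \eqref{eq:rec} for $Y_i$, and it merges overlapping intervals. It accepts if and only if $B(1)\in Y_m$. Its running time is polynomial in $n$ and in the number of intervals of the sets $Y_i$.

\subsection{Analysis}

A \emph{component} of column $i$ on edge $e$ is a connected component of $Y_i\cap e$. Components of different columns or edges count as different. The following points of an edge $e$ of $B$ are \emph{critical}, where all indices range over all possible values:
\begin{enumerate}
\item[(a)] the endpoints of $e$ and of $F_i\cap e$;
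\item[(b)] the points on the circles $\partial D_i$ and, if $e$ is not horizontal, the points with ordinate $y(t_i)$;
\item[(c)] the endpoints of the maximal intervals of the projection of $R(i,e,i',e')$ to $e$;
\item[(d)] the endpoints of the set of all $q'\in e$ that arise in \eqref{eq:rec} from some $q\in A_i$ at or before the start of $e$;
\item[(e)] the endpoints of the set of all $q'\in e$ with a tunnel $(i_0,v)\to(i,q')$, for each vertex $v$ of $B$ in $Y_{i_0}$.
\end{enumerate}
The set in (d) is an interval, since it consists of the points of $e$ within distance $1$ of a subsegment of $f_i$. The sets in (e) are intervals by convexity of the wedge. Both kinds lie in $Y_i$, so a component of column $i$ on $e$ that meets one of them contains a critical point.

A component is \emph{regular} if it contains no critical point. There are $n^{O(1)}$ critical points, and hence $n^{O(1)}$ components that are not regular.

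\begin{lemma}\label{lem:regular}
Let $C$ be a regular component of column $i$ on $e$.
\begin{enumerate}
\item[(i)] There is a clean tunnel $(i_0,q_0)\to(i,q)$ with $q_0\in Y_{i_0}$ and $q\in C$.
\item[(ii)] One of $e$ and $f_i$ rises and the other falls. Every point of $C$ lies outside $D_{i-1}\cup D_i$ and has its ordinate strictly between $y(t_{i-1})$ and $y(t_i)$.
\item[(iii)] The $x$-ranges of $e$ and $f_i$ have disjoint interiors.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $q$ be the first point of $C$. Take a subdivided witness for $q\in Y_i$, and let $q^*\in A_i$ be its first vertex with column $i$. By (a) and (d), $q^*$ lies in the interior of $e$. By \eqref{eq:rec} and convexity, the segment $q^*q$ lies in $Y_i$. Hence $q^*=q$, and the witness reaches $q$ by a tunnel. If this tunnel were contained in $e$, its wedge would contain the rest of $e$. Then $C$ would contain the last point of $F_i\cap e$, which is critical. So the tunnel is clean.

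(ii) By (b), it suffices to prove the claims for this point $q\in A_i$. In each case to be excluded, we use \eqref{eq:rec} to extend $C$ from $q$ to a critical point.

If $q\in D_{i-1}$, then $C$ contains all later points of $F_i\cap e$. If $q\in D_i$, then it contains all later points of $D_i\cap e$. So $q$ lies in neither disk. Its nearest point $t$ on $f_i$ is therefore interior to $f_i$, and $q-t$ is perpendicular to $f_i$.

Suppose the directions of $e$ and $f_i$ have non-negative inner product. For any later $q'\in F_i\cap e$, the nearest point $t'$ on $f_i$ satisfies $l_i(q)\le t\le t'\le r_i(q')$. So $C$ reaches the end of $F_i\cap e$. The inner product is thus negative. As both edges point to the right, their slopes have opposite signs. By reflection, assume that $f_i$ rises and $e$ falls.

Suppose $y(q)\le y(t_{i-1})$. Then $q$ is below $t$, and hence to its right. For any later $q'\in F_i\cap e$, the nearest point $t'$ on $f_i$ satisfies $t'\le t$. So $t'$ is weakly above and to the left of $q$, whereas $q'$ is below and to the right of $q$. Thus $\|t'-q\|\le\|t'-q'\|\le1$, and $l_i(q)\le t'\le r_i(q')$. Again $C$ reaches the end of $F_i\cap e$.

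Suppose $y(q)\ge y(t_i)$. Then $q$ is above $t$, and hence to its left. By the subdivision, $e$ lies weakly to the left of $t_i$. For any later $q'\in e$ with $y(q')\ge y(t_i)$, let $t'\in f_i$ have abscissa $\max\{x(t),x(q')\}$. Then $t'\ge t$. In each coordinate, $q'$ and $t'$ differ by no more than $q$ and $t$ do. So $q'\in Y_i$, and $C$ reaches the end of $e$ or the ordinate $y(t_i)$.

(iii) Otherwise the edges have the same $x$-range, and one lies weakly above the other. As their slopes have opposite signs, their $y$-ranges then have disjoint interiors. This contradicts (ii).
\end{proof}

A regular component is a \emph{left} component if $f_i$ lies to the left of $e$, and a \emph{right} component otherwise. A \emph{child} of a component $C$ of column $i$ is a regular component $C'$ of some column $i'$ such that there is a clean tunnel $(i,q)\to(i',q')$ with $q\in C$ and $q'\in C'$. The next lemma says that a child of a regular component catches the entire wedge.

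\begin{lemma}\label{lem:wedge}
Let $C$ be a regular component of column $i$, and let $C'$ be a child of $C$ of column $i'$. For every $q\in C$ the following hold.
\begin{enumerate}
\item[(i)] There is a clean tunnel $(i,q)\to(i',q')$ with $q'\in C'$.
\item[(ii)] Every ray from $q$ that meets $W_{i,i'}(q)$ meets $B$ again, and it first does so in a point of $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ and $e'$ be the edges of $C$ and $C'$. They are distinct, and the components lie in their interiors. Let $R_C$ be the part of $R(i,e,i',e')$ over $C$. By (c), its fiber $J(q)$ over each $q\in C$ is nonempty. A compact set with nonempty connected fibers over an interval is connected. So the projection of $R_C$ to $e'$ is a connected subset of $Y_{i'}$, and it lies in $C'$.

(i) No segment $qq'$ with $(q,q')\in R_C$ contains a vertex $v$ of $B$. Otherwise, cut its matching at $v$. If $v$ is matched to a point of $f_{i'}$, then $q'$ lies in a set of type (d) for column $i'$. If not, it lies in a set of type (e). Both contradict the regularity of $C'$.

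The vertices of $B$ between $e$ and $e'$ have abscissae strictly between $x(q)$ and $x(q')$. By connectedness, each stays on the same side of $qq'$ throughout $R_C$. A tunnel is clean exactly if all these vertices lie strictly on one side of it. As one tunnel in $R_C$ is clean, all are.

(ii) Let $W=W_{i,i'}(q)$. The set $W\cap e'$ is an interval, and its intersection $J(q)$ with $F_{i'}$ contains no endpoint of $F_{i'}\cap e'$. Hence $W\cap e'=J(q)$. In particular, $W$ is not the whole plane, so $q\notin W$. The directions of the rays from $q$ that meet $W$ form a connected set $\Omega$. Those through $J(q)$ form a nonempty closed subset $\Omega_0$. We show that $\Omega_0$ is open in $\Omega$. Then $\Omega_0=\Omega$, and the claim follows because all tunnels in $R_C$ are clean.

Let $z\in J(q)$. The ray from $q$ through $z$ crosses $e'$ transversally at an interior point. Each of $D_i,\dots,D_{i'-1}$ meets the segment $qz$, and $z$ is not on its boundary. So each disk either contains $z$ in its interior or is disjoint from the part of the ray from $z$ on. The same alternative holds for all $z'\in e'$ sufficiently close to $z$. Suppose that the ray through such a $z'$ meets $W$, so that it visits the disks in order. Any disk visited beyond $z'$ contains $z'$, and we can visit it at $z'$ instead. Thus $z'\in W\cap e'=J(q)$.
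\end{proof}

\begin{lemma}\label{lem:siblings}
The children of a regular component have a common point and lie in distinct columns. All of them, except possibly the one with the largest column, are left components.
\end{lemma}
\begin{proof}
Take a clean tunnel $(i,q)\to(i^*,q')$ from the component to a child with the largest column $i^*$. Let $C'$ be any child, with column $i'\le i^*$. Then $q'\in W_{i,i^*}(q)\subseteq W_{i,i'}(q)$, so $q'\in C'$ by Lemma~\ref{lem:wedge}(ii). Since $q'$ is interior to an edge, distinct children have distinct columns.

If $i'<i^*$, then $qq'$ meets both $D_{i'-1}$ and $D_{i'}$. By Lemma~\ref{lem:regular}, neither disk contains $q'$, and one center is higher than $q'$ while the other is lower. Suppose both centers are to the right of $q'$. If $qq'$ rises or is horizontal, then $q'$ is its nearest point to the higher center. If it falls, then $q'$ is its nearest point to the lower center. Either way the segment misses one of the disks. So $C'$ is a left component.
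\end{proof}

\begin{lemma}\label{lem:left}
\begin{enumerate}
\item[(i)] Every child of a left component is a left component.
\item[(ii)] If two left components $C_1$ and $C_2$ of columns $i_1<i_2$ have a common point, then every child of $C_1$ is a child of $C_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(i,q)\to(i',q')$ be a clean tunnel from a left component on $e$ to a child on $e'$. By reflection, assume that $e$ falls and $f_i$ rises. Then $t_i$ is above and to the left of $q$, and $q\notin D_i$. The segment $qq'$ runs to the right and meets $D_i$, so it rises. It therefore starts above $B$ and, being clean, stays above $B$. Hence $e'$ rises. By Lemma~\ref{lem:regular}, $f_{i'}$ falls, $t_{i'-1}$ is higher than $q'$, and $q'\notin D_{i'-1}$. If $t_{i'-1}$ were to the right of $q'$, the segment would miss $D_{i'-1}$. So the child is a left component.

(ii) Let $q\in C_1\cap C_2$, and let $C'$ be a child of $C_1$ of column $i'$. Lemma~\ref{lem:wedge}(i) gives a clean tunnel $(i_1,q)\to(i',q')$ with $q'\in C'$. If $i'>i_2$, then $(i_2,q)\to(i',q')$ is also a clean tunnel, and we are done.

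Suppose $i'\le i_2$. Since $C_2$ is a left component and $T$ is $x$-monotone, the centers of $D_{i_1},\dots,D_{i'-1}$ all lie to the left of $q$. Project the segment $qq'$ horizontally onto the vertical line through $q$. This does not increase the distance of any of its points from any of these centers. Hence $(x(q),y(q'))\in W_{i_1,i'}(q)$. By the proof of (i), $y(q')\ne y(q)$. So a vertical ray from $q$ meets the wedge. This ray does not meet $B$ again, contradicting Lemma~\ref{lem:wedge}(ii).
\end{proof}

\begin{lemma}\label{lem:count}
The total number of components is $n^{O(1)}$.
\end{lemma}
\begin{proof}
Columns increase from parent to child, so every chain of descendants has length at most $m$. By Lemma~\ref{lem:siblings}, a regular component has at most $m$ children.

By Lemmas~\ref{lem:siblings} and~\ref{lem:left}, the descendants of a left component are its children and the descendants of the child with the largest column. So a left component has at most $m^2$ descendants. By the same lemmas, the descendants of a right component are its children, the descendants of at most one left child, and the descendants of at most one right child. So it has at most $m(m+m^2)$ descendants.

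There are $n^{O(1)}$ components that are not regular. Each has $n^{O(1)}$ children, because every child contains one of the intervals of an image in Observation~\ref{obs:alg}. By repeated application of Lemma~\ref{lem:regular}(i), every regular component is such a child or a descendant of one.
\end{proof}

This bounds the running time of the algorithm.

\begin{theorem}\label{thm:mono}
Given two $x$-monotone polygonal curves $T$ and $B$ in the plane with $n$ vertices in total, and a value $\delta>0$, one can decide whether $\dS(T,B)\le\delta$ in $n^{O(1)}$ time on a real RAM.
\end{theorem}

\section{Conclusions}\label{sec:concl}

The shortcut Fr\'echet distance is hard to decide even without large coordinates, self-intersections or dense packing, and even for a monotone target curve. It becomes tractable on a real RAM when both curves are monotone in the same direction.

\paragraph{Bit complexity}
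We do not know whether the general decision problem is in NP. A chain of shortcuts that are tangent to disks can produce nested square roots. For the same reason, Theorem~\ref{thm:mono} bounds the number of real operations and does not give a polynomial bound on the number of bit operations.

\paragraph{Other restrictions}
Our results do not cover a monotone base curve together with an arbitrary target curve. We have also not optimized the constant $c$ in Theorem~\ref{thm:hard} or the exponent in Theorem~\ref{thm:mono}.

\end{document}
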